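\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\vep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\M{{\sf M}}
\def\E{{\cal E}}
\def\W{{\cal W}}
\def\sgn{\mathop{\rm sgn}}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{COMPRESSIBLE STRIPS AND ENHANCED SPIN SPLITTING OF A
TWO-DIMENSIONAL ELECTRON GAS IN A LATERAL SUPERLATTICE:
A MANY-BODY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that compressible strips and an exchange-enhanced spin splitting
coexist in the exact ground state of a modulated 2D electron gas near any
odd filling factor. The Coulomb interaction is projected on one Landau level
and is not otherwise approximated. For long periods the screened potential
converges, with an explicit error, to a staircase whose step is the
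many-body spin gap of the homogeneous system. We obtain the threshold for
screening, the widths of the strips, and the charge and spin densities.
\end{abstract}

\section{Introduction}

Experiments on modulated or confined electron gases in high magnetic fields
are usually interpreted in terms of compressible strips, where a Landau band
is pinned at the Fermi level, and incompressible strips, where the filling
factor is an integer~\cite{E,CSG}. At odd filling the gap that supports an
incompressible strip comes almost entirely from exchange. Exchange, however,
also acts against the pinning.

Approximate theories disagree on the outcome. Hartree and Thomas-Fermi
calculations give pinning, but no enhanced splitting~\cite{WGG,SG}. The
Hartree-Fock approximation gives the splitting, but steep bands or
clusters~\cite{DGH,OR}. Manolescu and Gerhardts obtained both effects
numerically, by screening the exchange term with a static dielectric
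function~\cite{MG96,MG97}. Density-functional theories relate the potential
step across a strip to the jump of the chemical potential~\cite{GV}, and
predict exchange corrections to the widths~\cite{LL,IZ}, but they assume a
form for the functional. The rigorous limit theorem of Lieb, Solovej and
Yngvason~\cite{LSY} controls the leading energy of a large quantum dot, in
which exchange does not appear. We know of no derivation of the spin-split
strips from the many-body Hamiltonian.

Here we give one, at zero temperature, for every Landau level $n$ and every
Zeeman energy $E_Z>0$. Theorem~1 treats a general smooth potential.
Theorem~2 treats the modulation $V\cos Kx$ of Ref.~\cite{MG96}, with period
$a=2\pi/K$. It shows that the exact screened potential is flat in the
compressible strips, and that it changes by the exact gap $\Delta$ across
fully polarised incompressible strips. Lemma~1 shows that this step does not
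vanish with the $g$ factor. The strips are resolved as $a\to\infty$, either
at fixed $V$ or with $V$ growing like $a^\gamma$, $\gamma<1/5$. In the second
case the square-root law of Chklovskii, Shklovskii and Glazman
(CSG)~\cite{CSG} becomes a theorem about the interacting system.

\section{Projected Hamiltonian and Spin Gap}

Our units are the magnetic length $l$ and the Coulomb energy $e^2/\kappa l$.
The levels below $n$ are filled and inert. In the reference state, with
$\nu=2n+1$, level $n$ is full for spin up and empty for spin down. Other
states are described by their {\em defects}: spin-down electrons, with charge
$\tau=+1$, and spin-up holes, with $\tau=-1$. The one-defect space is the
range of a projector $P$ in $L^2(\mathbb R^2)\otimes\mathbb C^2$. Here $P_+$
is the Landau projector and $P_-$ is its complex conjugate. The fields of the
defects obey
\begin{equation}\label{P}
\psi_\tau(r)=\int P_\tau(r,z)\psi_\tau(z)\,dz,\qquad
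\|\psi_\tau(r)\|^2=\frac1{2\pi},\qquad |P_\tau(r,z)|\le Ce^{-2|r-z|}.
\end{equation}
Throughout, $C$ denotes constants that depend only on $n$ and $E_Z$.

The excess particle density is
$\hat\rho=\sum_\tau\tau\psi_\tau^\dagger\psi_\tau$. The defect density
$\hat s=\sum_\tau\psi_\tau^\dagger\psi_\tau$ is the deficit of spin density
relative to full polarisation. Their integrals are $Q$ and $N$, and their
mean values are $\rho$ and $s$. We consider states, pure or mixed, that
commute with the numbers of both kinds of defect and have
$\la N^2\ra<\infty$.

Let $v=1/|r|$, $D(f,g)=\iint f(r)v(r-r')g(r')$ and $D(f)=D(f,f)$. We write
the external potential as $-v*b$, with a fixed charge
$b\in L^1\cap L^\infty$. Up to a constant and a multiple of $Q$, the projected
Hamiltonian is
\begin{equation}\label{H}
H_b=\tfrac12D(\hat\rho-b)+\tfrac12E_ZN\ \ge\ \tfrac12E_ZN .
\end{equation}
We call its lowest energy $E_b$. Normal ordering gives
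\begin{equation}\label{H0}
H_0=W+e_1N,\qquad W=\sum_{i<j}\frac{\tau_i\tau_j}{|r_i-r_j|},\qquad
e_1=\tfrac12E_Z+E_x,
\end{equation}
with $E_x=\frac12\int_0^\infty L_n(r^2/2)^2e^{-r^2/2}dr$. Complex conjugation
combined with the interchange of electrons and holes preserves $H_0$ and
$\hat s$, and reverses $\hat\rho$.

If $E(Q)$ is the lowest energy of $H_0$ at charge $Q$, we define the spin gap
by
\begin{equation}\label{gap}
\Delta=2\vep=2\inf_{Q\ge1}E(Q)/Q,\qquad\mbox{so that}\qquad H_0\ge\vep|Q| .
\end{equation}
This definition includes skyrmions~\cite{S}, multiply charged clusters and
all correlations. We never need to know which of them is optimal. The
following estimate shows that the gap is enhanced.

\begin{lemma}
$E_Z+\frac12(2n+1)^{-1/2}\le\Delta\le E_Z+2E_x$.
\end{lemma}

\pf A single defect gives the upper bound. For the lower bound, let
$\mathbf R$ be the guiding centre. The projector on its $p$th oscillator
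state centred at $r$ is
\[
\frac1{2\pi}\int d^2q\,L_p(q^2/2)\,e^{-q^2/4}e^{iq\cdot(r-\mathbf R)} .
\]
Let $\hat n_p(r)$ be the number of electrons in this orbital minus one. At a
given $r$ these operators commute and have eigenvalues $0,\pm1$. The form
factor of level $n$ is $L_n(q^2/2)e^{-q^2/4}$, so $\hat n_n=2\pi\hat\rho$.
The Laguerre recurrence gives
\[
-\nabla^2\hat n_n=2\left[(2n+1)\hat n_n-(n+1)\hat n_{n+1}
-n\,\hat n_{n-1}\right].
\]
Since $\pm\hat n_n\hat n_p\le\hat n_n^2$, we get
$-\hat n_n\nabla^2\hat n_n\le(8n+4)\hat n_n^2$. Also
$\hat n_n^2\ge\pm\hat n_n$. The measure
$dS=\la\hat\rho_q^\dagger\hat\rho_q\ra d^2q/(2\pi)^2$ therefore has mass
$S_0\ge|Q|/2\pi$ and second moment at most $(8n+4)S_0$. By Jensen's
inequality,
\[
\tfrac12\la D(\hat\rho)\ra=\pi\int\frac{dS}{q}
\ge\frac{\pi S_0}{\sqrt{8n+4}}\ge\frac{|Q|}{4\sqrt{2n+1}} .
\]
It remains to use $N\ge|Q|$. \qed

\section{Screening of a Smooth Potential}

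We compare $H_b$ with a classical problem. Suppose that a density
$\sigma\in L^1\cap L^\infty$ and the total potential $\phi=v*(\sigma-b)$
satisfy
\begin{equation}\label{obs}
|\phi|\le\vep,\qquad\phi\sigma=-\vep|\sigma| .
\end{equation}
Thus $\phi$ is pinned at $-\vep$ where $\sigma>0$ and at $+\vep$ where
$\sigma<0$, while $\sigma=0$ where $|\phi|<\vep$. These are the conditions for
$\sigma$ to minimise the convex functional
\[
\E=\tfrac12D(\sigma-b)+\vep\int|\sigma| .
\]
We denote Fourier transforms by a tilde and put
$\|f\|_*^2=\int|q||\tilde f(q)|^2d^2q/(2\pi)^2$.

\begin{theorem}
There is $\delta_0>0$, depending only on $n$ and $E_Z$, with the following
property. Assume {\rm(\ref{obs})} and $|\sigma|,|\nabla\phi|\le\delta\le
\delta_0$, and put $\eta=\delta^{1/4}(\ln\delta^{-1})^{1/2}$. Then
\begin{equation}\label{a}
|E_b-\E|\le C\eta\,\E .
\end{equation}
In every state with $\la H_b\ra\le E_b+\eta\E$, and for every Lipschitz
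function $f$ of compact support,
\begin{align}
\int(\vep-|\phi|)\,s&\le C\eta\,\E,\label{b}\\
\Bigl|\int f(\rho-\sigma)\Bigr|&\le C(\eta\E)^{1/2}\|f\|_*
+C\delta^{-1/2}\E\,\|\nabla f\|_\infty .\label{c}
\end{align}
\end{theorem}

The error in (\ref{a}) is small compared with the exchange term
$\vep\int|\sigma|$ whenever that term is a finite fraction of $\E$.

For the proof we cut the plane into cells, as in rigorous work on the local
density approximation~\cite{LLS}. Lemma~2 is a planar form of the
Graf-Schenker inequality~\cite{GS}. Cutting takes the defects out of their
Landau level, and Lemma~3 controls the cost of putting them back.

We tile the plane with equilateral triangles $T$ of side $\lambda\ge3$. The
symbol $\M$ denotes the average over the positions and orientations of the
tiling. Let $W_T$ be the part of $W$ due to pairs inside $T$, and let
$\rho_{\rm p}=\sum_i\tau_i\delta_{r_i}$. In a quantum state $\rho_{\rm p}$ is
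a random charge with mean $\rho$. We write $D_u$ for $D$ with $v$ replaced by
a kernel $u$.

\begin{lemma}
There is a positive definite kernel $0\le u\le v$ such that
\begin{equation}\label{tile}
W=\M\sum_TW_T+\tfrac12D_u(\rho_{\rm p})-\tfrac12u(0)N .
\end{equation}
It satisfies $u(0)\le3/\lambda$, $\int(v-u)\le2\pi\lambda/3$, and
$\tilde u(q)\ge4\pi/3q$ for $q\le1/\lambda$.
\end{lemma}

\pf The intersection of $T$ with its translate by $r$ is a similar triangle
of ratio $(1-|r|/R)_+$. Here $R\in[\sqrt3\lambda/2,\lambda]$ is the longest
chord parallel to $r$. Hence (\ref{tile}) holds with $u$ equal to the angular
average of
\[
u_R(r)=\left[1-(1-|r|/R)_+^2\right]/|r| .
\]
As a function in three dimensions, $u_R$ has the Fourier transform
$8\pi(1-\cos kR)/R^2k^4\ge0$. Its restriction to a plane is therefore
positive definite. Finally, $u_R(0)=2/R$ and $\int(v-u_R)=2\pi R/3$, so that
$\tilde u\ge2\pi/q-2\pi\lambda/3$. \qed

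Given a state and a triangle, we first trace out the exterior of $T$, and
then trace out the range of $1-P$. This is the usual localisation in Fock
space~\cite{L}. The result is a state in the Landau level, with averages
$\la\cdot\ra_T$ and densities $\rho_T,s_T$. Its normal-ordered averages are
those of the original state, with $\psi_\tau(r)$ replaced by
\[
\psi_{\tau T}(r)=\int_TP_\tau(r,z)\psi_\tau(z)\,dz .
\]
In particular $\la N\ra_T\le\int_Ts$.

\begin{lemma}
Put $t=(\ln\lambda/\lambda)^{1/2}$ and
$G=\M\sum_T\la W_T\ra+e_1\la N\ra$. Then
\begin{align}
\M\sum_T\int\bigl(|\rho_T-1_T\rho|+|s_T-1_Ts|\bigr)
&\le C\la N\ra/\lambda,\label{l1}\\
\M\sum_T\la H_0\ra_T&\le(1+t)G+Ct\la N\ra .\label{l2}
\end{align}
\end{lemma}

\pf We say that a Hermitian field
\[
Z(r)=\sum_\tau\iint\zeta_\tau(r;z,z')\,
\psi^\dagger_\tau(z)\psi_\tau(z')\,dz\,dz'
\]
has the envelope $\beta$ if $|\zeta_\tau|\le\beta(r)e^{-|r-z|-|r-z'|}$. Let
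$s_1=e^{-|\cdot|}*s$. By (\ref{P}) and the Schwarz inequality,
\begin{align*}
|\la\psi^\dagger(z)\psi(z')\ra|&\le\sqrt{s(z)s(z')},\\
|\la\psi^\dagger(z)\psi^\dagger(y)\psi(y')\psi(z')\ra|
&\le\sqrt{s(z)s(z')}/2\pi .
\end{align*}
Integrating these against the kernels gives
\begin{align*}
|\la Z(r)\ra|&\le C\beta(r)s_1(r),\\
|\la:\!Z(r)Z(r')\!:\ra|&\le C\beta(r)\beta(r')s_1(r),\\
|\la Z(r)Z(r')-:\!Z(r)Z(r')\!:\ra|
&\le C\beta(r)\beta(r')e^{-|r-r'|/2}\sqrt{s_1(r)s_1(r')} .
\end{align*}
In the last line the contraction supplies a factor $P$. Consider the
quadratic form $\W(Z)=\frac12\la:\!D(Z)\!:\ra$. Since $D(Z)\ge0$, the third
and second estimates give, respectively,
\begin{equation}\label{form}
\W(Z)\ge-C\int\beta^2s_1,\qquad
|\W(Z)|\le C\sup(v*\beta)\int\beta s_1 .
\end{equation}

Now take $A=1_T\hat\rho$ and
$A+B=\sum_\tau\tau\psi^\dagger_{\tau T}\psi_{\tau T}$. Then
$\W(A)=\la W_T\ra$ and $\W(A+B)=\la W\ra_T$. The field $A$ has the envelope
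$C1_T$. The kernel of $B$ is
\[
\tau\overline{P_\tau(r,z)}P_\tau(r,z')\,[1_T(z)1_T(z')-1_T(r)] .
\]
It vanishes unless the boundary $\partial T$ separates $r$ from $z$ or from
$z'$. So $B$ has the envelope $\beta_T=Ce^{-{\rm dist}(r,\partial T)}$. This
envelope satisfies
\[
\sup(v*\beta_T)\le C\ln\lambda,\qquad
\M\sum_T\beta_T(r)=\frac1{|T|}\int\beta_T\le\frac C\lambda .
\]
The estimate of $\la Z\ra$, applied to $B$ with and without the factor
$\tau$, gives (\ref{l1}).

For the energy we use the identity
\[
\W(A+B)=(1+t)\W(A)+(1+t^{-1})\W(B)-\W(t^{1/2}A-t^{-1/2}B).
\]
Applying (\ref{form}) to the last two terms, we find
\[
\la W\ra_T\le(1+t)\la W_T\ra
+C\int\bigl(t\,1_T+t^{-1}\ln\lambda\;\beta_T\bigr)s_1 .
\]
We sum over $T$, average, and add $e_1\sum_T\la N\ra_T\le e_1\la N\ra$. Since
$\ln\lambda/t\lambda=t$, this is (\ref{l2}). \qed

\noindent{\it Proof of Theorem 1.}
We take $\lambda=c\,\delta^{-1/2}$, with a small constant $c$ fixed below.
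Then $t$, $\lambda\delta$ and $1/\lambda$ are all at most $C\eta$.

\smallskip\noindent{\it Lower bound.}
By (\ref{H0}) and (\ref{tile}),
\[
\la H_b\ra=G+\tfrac12\la D_u(\rho_{\rm p})\ra-\tfrac12u(0)\la N\ra
-D(b,\rho)+\tfrac12D(b).
\]
We expand $D_u(\rho_{\rm p})$ around $\sigma$ and use
$|(v-u)*\sigma|\le C\lambda\delta$. By (\ref{obs}),
$\frac12D(b)-\frac12D(\sigma)=\frac12D(\sigma-b)-\int\phi\sigma=\E$. Hence
\[
\la H_b\ra\ge\E+\tfrac12\la D_u(\rho_{\rm p}-\sigma)\ra+G+\int\phi\rho
-C\eta\Bigl(\la N\ra+\int|\sigma|\Bigr).
\]

Let $\phi_T$ be the value of $\phi$ at the centre of $T$, and put
$Q_T=\la Q\ra_T$. The potential varies by at most $\lambda\delta$ in a
triangle. With (\ref{l1}) this gives
$\int\phi\rho=\M\sum_T\phi_TQ_T+O(\eta\la N\ra)$. Using (\ref{l2}) and
$\sum_T|Q_T|\le\la N\ra$, we obtain
\[
G+\int\phi\rho\ge\frac X{1+t}-C\eta\la N\ra,\qquad
X=\M\sum_T\bigl(\la H_0\ra_T+\phi_TQ_T\bigr).
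\]
By (\ref{gap}) and (\ref{H}), each term of $X$ is at least
\[
(1-|\phi_T|/\vep)\la H_0\ra_T\ge
(1-|\phi_T|/\vep)\tfrac12E_Z\la N\ra_T\ge0 .
\]
Thus $X\ge0$. Using (\ref{l1}) once more, we have for every state
\begin{align}
\la H_b\ra&\ge\E+\tfrac12\la D_u(\rho_{\rm p}-\sigma)\ra+\tfrac12X
-C\eta\Bigl(\la N\ra+\int|\sigma|\Bigr),\label{master}\\
X&\ge\frac{E_Z}{2\vep}\int(\vep-|\phi|)s-C\eta\la N\ra .\label{X}
\end{align}
Since $\la N\ra\le2\la H_b\ra/E_Z$ and $\int|\sigma|\le\E/\vep$, it follows
that $E_b\ge(1-C\eta)\E$.

\smallskip\noindent{\it A localised cluster.}
By (\ref{gap}) there is a state with some $Q\ge1$ and
$\la H_0\ra\le(\vep+t)Q$. It has $\la N\ra\le CQ$. Lemma~2 gives
$G\le\la H_0\ra+C\la N\ra/\lambda$. Lemma~3 then gives
\[
\M\sum_T\la H_0\ra_T\le(\vep+Ct)Q,\qquad \M\sum_TQ_T\ge(1-C/\lambda)Q .
\]
So there is a constant $C_1$, independent of $\lambda$, such that for large
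$\lambda$
\[
\M\sum_T\Bigl[\la H_0\ra_T+t\int_Ts-(\vep+C_1t)Q_T\Bigr]<0 .
\]
The bracket is negative for some $T$. It is linear in the restriction of the
state to $T$, which is a mixture of states with definite numbers of electrons
and holes. It is therefore negative for one of these, $\chi$, which contains
$N_\chi$ defects. Let $\omega$ be obtained from $\chi$ by tracing out the
range of $1-P$, and put $Q_\omega=\la Q\ra_\omega$. Then
\begin{equation}\label{cl}
\la H_0\ra_\omega+tN_\chi<(\vep+C_1t)Q_\omega .
\end{equation}
The strict inequality excludes $N_\chi=0$. Together with (\ref{gap}) it gives
$Q_\omega\ge N_\chi/C_1\ge1/C_1$.

By (\ref{P}), $|\rho_\omega|\le Ce^{-|\cdot|}*s_\chi$. Hence
$g=\rho_\omega/Q_\omega$ has integral one, and $|g|$ is bounded by
$Ce^{-|\cdot|}$ convolved with a probability density on $T$. We put the
origin at the centre of $T$, and fix $c$ by $16c^2=1/C_1$.

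\smallskip\noindent{\it Upper bound.}
We divide the plane into squares of side $4\lambda$, with centres $r_j$. Let
$\sigma_j$ be the part of $\sigma$ in square $j$. Put $Q_j=\int\sigma_j$ and
$\mu_j=\int|\sigma_j|$, so that $\mu_j\le16\lambda^2\delta\le Q_\omega$.

Independently in each square, with probability $|Q_j|/Q_\omega$, we place a
magnetic translate of $\chi$ at $r_j$. If $Q_j<0$ we use its particle-hole
conjugate. The copies have disjoint supports, so they define a product state.
Tracing out the range of $1-P$ turns it into a trial state.

Square $j$ contributes a one-body density matrix $\gamma_j$ and the charge
density $g_j=Q_j\,g(\cdot-r_j)$. Two different squares interact through
$D(g_j,g_k)$ and through the exchange term
\[
-\sum_\tau\int\frac{d^2q}{(2\pi)^2}\,\tilde v(q)\,
{\rm tr}\bigl(\gamma_{j\tau}e^{iq\cdot r}\gamma_{k\tau}e^{-iq\cdot r}\bigr)
\le0 .
\]
There are no other terms, because each copy has definite numbers of electrons
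and holes. We drop the exchange term, use (\ref{cl}), and write
$g_j=\sigma_j+\xi_j$. This gives
\begin{equation}\label{up}
E_b\le\E+C_1t\int|\sigma|+\sum_j\int\phi\,\xi_j
-\tfrac12\sum_jD(\sigma_j,\sigma_j+2\xi_j)
+\tfrac12\sum_{j\ne k}D(\xi_j,\xi_k).
\end{equation}

Each $\xi_j$ is neutral and obeys
$\int|\xi_j|(1+|r-r_j|/\lambda)^4\le C\mu_j$. Moreover
$|\nabla\phi|\le\delta$ and $|v*\sigma_j|\le C\lambda\delta$. The terms of the
first two sums are thus at most $C\lambda\delta\mu_j$.

In the last sum we split $v=v_1+v_2$, with $v_2=(r^2+\lambda^2)^{-1/2}$. Put
$r_{jk}=|r_j-r_k|\ge4\lambda$.
\begin{itemize}
\item We have $|\nabla\nabla v_2|\le C(\lambda+|r|)^{-3}$. Neutrality and the
moment bound then give
$|D_{v_2}(\xi_j,\xi_k)|\le C\mu_j\mu_k\lambda^2/r_{jk}^3$.
\item We have $0\le v_1\le\lambda^2/2|r|^3$ and $\int v_1=2\pi\lambda$. The
two triangles are at least $r_{jk}/2$ apart, and the tails of $g$ are
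exponential. So $D_{v_1}(g_j,g_k)$ obeys the same bound.
\item The remaining $v_1$ terms contain $\sigma_j$ or $\sigma_k$. Since
$v_1*|\sigma|\le2\pi\lambda\delta$, they add up to at most
$C\lambda\delta\sum_j\mu_j$.
\end{itemize}
Finally, $\sum_{k\ne j}\mu_k\lambda^2/r_{jk}^3\le C\lambda\delta$. Thus
$E_b\le\E+C\eta\int|\sigma|$, and (\ref{a}) is proved.

\smallskip\noindent{\it Densities.}
If $\la H_b\ra\le E_b+\eta\E$, then (\ref{H}), (\ref{a}) and (\ref{master})
give
\begin{equation}\label{slack}
\la N\ra\le C\E,\qquad\la D_u(\rho_{\rm p}-\sigma)\ra+X\le C\eta\E .
\end{equation}
With (\ref{X}) this proves (\ref{b}). By convexity, (\ref{slack}) also bounds
$D_u(\rho-\sigma)$.

Write $f=f_1+f_2$, where $f_1$ is obtained from $f$ by a smooth Fourier
cut-off to $q\le1/\lambda$. Then
$\|f_2\|_\infty\le C\lambda\|\nabla f\|_\infty$, while
$\int|\rho-\sigma|\le C\E$. The lower bound on $\tilde u$ and the Schwarz
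inequality give
$|\int f_1(\rho-\sigma)|\le C\|f\|_*D_u(\rho-\sigma)^{1/2}$. This proves
(\ref{c}). \qed

\section{Compressible and Incompressible Strips}

The modulation $V\cos Kx$, at mean filling factor $\bar\nu$, is produced by
the background
\[
b(x)=\frac{KV}{2\pi}(m-\cos Kx),\qquad m=\frac{\bar\nu-2n-1}{KV}.
\]
We assume $|m|<1$, so that perfect screening would make the local filling
factor cross $2n+1$. For periodic functions the relation $\phi=v*(\sigma-b)$
becomes $|\nabla|\phi=2\pi(\sigma-b)$.

The classical problem can be solved with analytic functions, as in
Refs.~\cite{CSG,F}. The case with carriers of one sign is equivalent to
Westergaard's contact problem~\cite{W}. For $0\le k\le1-|m|$, define the
increasing function
\[
J(k)=\int_{-k}^k\sqrt{\frac{k^2-w^2}{1-(m+w)^2}}\;dw .
\]
Let $k$ solve $VJ(k)=\Delta$. If there is no solution, let $k=1-|m|$. With
$w=\cos Kx-m$, put
\begin{equation}\label{sol}
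\begin{aligned}
\sigma&=-\frac{KV}{2\pi}\sgn(w)\sqrt{(w^2-k^2)_+}\,,\\
\phi'&=-KV\sgn(\sin Kx)\sqrt{(k^2-w^2)_+}\,.
\end{aligned}
\end{equation}

To check this, consider $F(z)=-V[(\cos z-m)^2-k^2]^{1/2}$, on the branch that
behaves like $-V\cos z$ for large ${\rm Im}\,z$. It is analytic for
${\rm Im}\,z>0$, and $F+V(\cos z-m)$ is a power series in $e^{iz}$ with no
constant term. At $z=Kx$ this series equals $[2\pi(\sigma-b)-i\phi']/K$.
Comparing Fourier coefficients gives $|\nabla|\phi=2\pi(\sigma-b)$.

From $x=0$ to $x=a/2$ the potential falls by $VJ(k)\le\Delta$, with equality
if $\sigma$ takes both signs. The constant in $\phi$ can therefore be chosen
so that (\ref{obs}) holds. If $\sigma=0$ we take $\phi=V\cos Kx$. The
classical energy per unit area, $e_*$, is the spatial mean of
$\frac12\phi(\sigma-b)+\vep|\sigma|$. It satisfies $0<e_*\le CKV$.

Our sample carries the background $b_\Lambda=1_\Lambda b$, where $\Lambda$ is
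a square whose side $L$ is a multiple of $a$. We consider any family of states
whose energy exceeds $E_{b_\Lambda}$ by $o(L^2)$. We average $\rho$ and $s$
over $y$ and over the periods in $\Lambda$. These averages are bounded, and
$\bar\rho(x)$, $\bar s(x)$ denote any of their weak limits as $L\to\infty$.
The exact screened potential $\bar\phi$ is the solution of
$|\nabla|\bar\phi=2\pi(\bar\rho-b)$ with the same mean as $\phi$.

\begin{theorem}
Let $\delta=2KV\le\delta_0$, and let $\eta$ be as in Theorem~1. As
$L\to\infty$, the ground-state energy per unit area is $e_*(1+O(\eta))$.
Moreover
\begin{equation}\label{pin}
\frac1a\int_0^a(\bar\phi-\phi)^2dx\le C\eta V,\qquad
\int_0^a(\vep-|\phi|)\,\bar s\,dx\le C\eta V .
\end{equation}
For every periodic Lipschitz function $f=\sum_jf_je^{ijKx}$,
\begin{equation}\label{test}
\Bigl|\int_0^af(\bar\rho-\sigma)dx\Bigr|\le
C\Bigl(\eta V\sum_j|j||f_j|^2\Bigr)^{1/2}+C\delta^{-1/2}V\|f'\|_\infty .
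\end{equation}
\end{theorem}

\pf Take smooth cut-offs $0\le\theta_1,\theta_2\le1$, supported in $\Lambda$,
with $\theta_2=1$ on the support of $\theta_1$. They rise to one within a
boundary layer of width $L^{1/4}$, and their derivatives tend to zero. Put
\[
\sigma_L=\theta_1\sigma,\qquad\phi_L=\theta_2\phi,\qquad
b_L=\sigma_L-|\nabla|\phi_L/2\pi .
\]
For large $L$ these satisfy the hypotheses of Theorem~1. The formula
$\|f\|_*^2=(4\pi)^{-1}\iint|f(r)-f(r')|^2|r-r'|^{-3}$ shows that
\[
\|\theta_if\|_*^2=L^2K\sum_j|j||f_j|^2+o(L^2)
\]
for periodic Lipschitz $f$. In particular $\E=L^2e_*+o(L^2)$.

Next we compare $b_L$ with $b_\Lambda$. Their difference consists of a
bounded function in the boundary layer and of the commutator
\[
-\frac1{4\pi^2}\,{\rm p.v.}\!\int
\frac{\theta_2(r)-\theta_2(r')}{|r-r'|^3}\,\phi(r')\,dr' .
\]
The commutator is bounded uniformly in $L$. Away from the layer it is
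$O(1/{\rm dist}(r,\partial\Lambda))$, and for $|r|\gg L$ it is
$O(L^2/|r|^3)$. Hence $\int|b_L-b_\Lambda|^{4/3}=O(L^{5/4})$. The
Hardy-Littlewood-Sobolev inequality $D(f)\le C\|f\|_{4/3}^2$ then gives
$D(b_L-b_\Lambda)=O(L^{15/8})$.

By (\ref{H}) and the triangle inequality, $\la H_{b_L}\ra^{1/2}$ and
$\la H_{b_\Lambda}\ra^{1/2}$ differ by $o(L)$, uniformly in the state. So
Theorem~1 applies to our family. Equations (\ref{a}) and (\ref{b}) give the
energy and the second bound in (\ref{pin}). Equation (\ref{c}), applied to
$\theta_1f$, gives (\ref{test}). The choice $f=1$ shows that $\bar\rho$ and
$b$ have the same mean, so $\bar\phi$ is well defined.

For $j\ne0$, the Fourier coefficients of $\bar\phi-\phi$ are
\[
\alpha_j=\frac1{|j|}\int_0^ae^{-ijKx}(\bar\rho-\sigma)\,dx .
\]
By (\ref{slack}), $|\alpha_j|\le CV/|j|$. Let $j_0$ be the integer part of
$V\delta^{-1/2}$. The terms with $|j|>j_0$ contribute at most
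$CV\delta^{1/2}$ to $\sum|\alpha_j|^2$.

For the other terms put $Y^2=\sum_{0<|j|\le j_0}|\alpha_j|^2$, and use
(\ref{test}) with $f=\sum_{0<|j|\le j_0}\alpha_j^*e^{-ijKx}/|j|$. The left
side equals $Y^2$. Also $\sum|j||f_j|^2\le Y^2$ and
$\|f'\|_\infty\le K\sqrt{2j_0}\,Y$. Hence
$Y^2\le C(\eta V+\delta j_0)\le C\eta V$. \qed

The bounds (\ref{pin}) vanish as $a\to\infty$ if $V\le a^\gamma$ with
$\gamma<1/5$. We now draw four consequences.

\medskip\noindent{\it Pinning and spin splitting.}
The energy $e_*$ is convex in the mean density, with slope equal to minus the
mean of $\phi$. Our potentials are thus measured from the Fermi level, and
$\bar\phi\pm\Delta/2$ play the role of the two spin-split bands. If
$VJ(1-|m|)>\Delta$, the upper band is pinned where $\cos Kx<m-k$, and the
lower band where $\cos Kx>m+k$. At fixed $V$ these compressible strips cover
a finite fraction of the period.

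Between them, away from the edges, the second bound in (\ref{pin}) shows that
the number of defects per unit length tends to zero. The strip is therefore
exactly filled and fully polarised in the limit. The potential step across it
is the whole gap $\Delta$ of the homogeneous system. The compressible strips
do not reduce this step, although in the scheme of Refs.~\cite{MG96,MG97}
their density of states screens the exchange term everywhere. By Lemma~1 the
step exceeds $e^2/(2\kappa l\sqrt{2n+1})$, however small $E_Z$ is.

\medskip\noindent{\it Threshold for screening.}
Let $\bar\nu=2n+1$, so that $m=0$ and $J(1)=2$. For $2V<\Delta$ we have
$\sigma=0$. In the potential $\theta_2V\cos Kx$, Eqs.~(\ref{master}) and
(\ref{X}) give
\[
H_{b_L}\ge\E+\left[\frac{E_Z}{4\vep}(\vep-V)-C\eta\right]N ,
\]
where $\E$ is the energy of the reference state. For all sufficiently long
periods, this state is therefore the {\em exact} and unique ground state, with
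a gap uniform in $L$. The modulation is not screened at all.

For $2V>\Delta$, compressible strips appear. Each incompressible strip has
the width
\[
d=\frac a\pi\arcsin k,\qquad
{\bf E}(k)-(1-k^2){\bf K}(k)=\frac\Delta{2V},
\]
where ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals.

\medskip\noindent{\it Strong modulation.}
Let $V\to\infty$ with $V\le a^\gamma$, $\gamma<1/5$, and with $m$ fixed. Then
$J(k)\simeq\pi k^2/(2\sqrt{1-m^2})$. The strip at a zero $x_0$ of $b$ has the
width $d\simeq2k/(K\sqrt{1-m^2})$. In physical units,
\begin{equation}\label{csg}
d^2\simeq\frac{4\kappa\Delta}{\pi^2e^2|b'(x_0)|} .
\end{equation}
This is the CSG law, with the many-body gap in place of the cyclotron energy.

Although $d\ll a$, the theorem still resolves the strip. Take
$f=f_0((x-x_0)/d)$ in (\ref{test}), with $f_0$ smooth and of compact support.
The sum $\sum|j||f_j|^2$ stays bounded, and the last term is $O(Va^{-1/2})$.
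Hence, as distributions in $\xi$, and for $b'(x_0)>0$,
\[
d\,\bar\rho(x_0+d\xi)\longrightarrow
\frac{4\Delta}{\pi^2}\sgn(\xi)\sqrt{(\xi^2-\tfrac14)_+}\, .
\]
The exchange corrections to the width and profile studied in Ref.~\cite{LL}
thus vanish in this limit.

\medskip\noindent{\it Spin density.}
The gap is an infimum of linear functions of $E_Z$. It is therefore concave,
and differentiable except at countably many values. Suppose that
$\Delta'=d\Delta/dE_Z$ exists. We claim that, at fixed $V$ and $m$, and for
every Lipschitz $2\pi$-periodic $f_0$,
\begin{equation}\label{spin}
\int_0^af_0(Kx)\,\bigl(\bar s-\Delta'|\sigma|\bigr)\,dx\longrightarrow0
\qquad(a\to\infty).
\end{equation}

Each term of $X$ is the sum of two nonnegative parts,
$X_T=\la H_0\ra_T-\vep|Q_T|$ and $X_T'=\vep|Q_T|+\phi_TQ_T$. Applying
(\ref{gap}) at the Zeeman energies $E_Z\pm h$ gives
\[
\bigl|\la N\ra_T-\Delta'|Q_T|\bigr|\le2X_T/h+o(1)|Q_T|,
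\]
where $o(1)$ tends to zero with $h$. Also $|Q_T|=(X_T'-\phi_TQ_T)/\vep$. We
multiply by the value of $\theta_1f_0$ at the centre of $T$, sum and average.
By (\ref{l1}) and (\ref{slack}),
\[
\Bigl|\int_0^af_0\,\bigl(\bar s+\Delta'\phi\bar\rho/\vep\bigr)dx\Bigr|
=O(\eta/h)+o(1).
\]
By (\ref{test}) we may replace $\bar\rho$ by $\sigma$, and
$\phi\sigma=-\vep|\sigma|$. Letting $a\to\infty$ and then $h\to0$ proves
(\ref{spin}).

Each screening charge thus lowers the spin by $\Delta'/2$. This is $1/2$ for
bare electrons and holes, and more for skyrmions.

\medskip
To summarise, the coexistence of pinning and enhanced spin splitting found in
the screened Hartree-Fock calculation~\cite{MG96} is a property of the exact
ground state, and one number, $\Delta$, fixes the geometry of the strips. The
statements are asymptotic in the period, and we have not optimised the
constants. They allow any structure, such as a skyrmion crystal, on scales up
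to $\delta^{-1/2}$. They do not cover filling factors far from an odd
integer, Landau-level mixing, disorder or finite temperature, and we have not
calculated the conductivities.

\end{document}
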